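\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tor}{\C/\Lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Harmonic tori in de Sitter spaces]{A short proof that superconformal harmonic tori in de Sitter spaces are of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carberry and Turner that a superconformal harmonic torus in $S^{2n}_1$ with globally defined harmonic sequence has a lift of finite type. The key step is to make the associated loop of flat connections constant by a formal gauge transformation, which requires only solving $\db u=v$ on the torus. The corresponding statement for Willmore tori in $S^3$ without umbilic points follows.
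\end{abstract}

\maketitle

\section{Introduction}

The de Sitter space $S^{2n}_1$ is the set of unit spacelike vectors in $\R^{2n,1}$. Carberry and Turner \cite[Corollary 3.4]{CT12} proved that every superconformal harmonic map from a torus to $S^{2n}_1$ with globally defined harmonic sequence has a lift to the flag manifold $SO(2n,1)/T$ which is of finite type. Such a map is therefore obtained from a pair of ordinary differential equations on a finite dimensional space. We prove this theorem again, for all $n\geq1$, in Corollary~\ref{cor:main}. The only analysis we use is Fourier series.

Finite type theorems for tori begin with Pinkall and Sterling \cite{PS} and Hitchin \cite{Hitchin}, and were developed for compact targets in \cite{FPPS,BFPP,BP,BPW,Burstall}. The proof in \cite{CT12} builds a cyclic primitive lift. It then invokes two theorems from \cite{CT11}, which extend \cite{BPW} to non-compact groups: one supplies a Toda frame, and the other deduces finite type. The substantial step in this line of argument is the construction of a formal Killing field. In the usual treatment \cite{BFPP,BP} one needs the leading term of the loop of flat connections to be semisimple, and splits the Lie algebra into the kernel and image of its adjoint action. A recursion along this splitting solves one of the two Lax equations, and a further argument gives the other.

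We replace that construction by the following observation. In the frame given by the harmonic sequence, the $(0,1)$-part of the loop of connections is $\db+\lambda^{-1}V$. On a torus every function is a constant plus a $\db$-derivative, so this operator can be given constant coefficients, one power of $\lambda^{-1}$ at a time. Flatness then forces the $(1,0)$-part to be constant too, and that constant is the Killing field. Both Lax equations and the two leading coefficients are obtained at once. Semisimplicity, the splitting, root systems and the Toda equations play no part.

The other ingredients are known, and we include their proofs. The identities for the harmonic sequence are standard \cite{BPW,Hulett}, and our frame is an explicit form of the Toda frame of \cite{BPW,CT11,CT12}. The passage from a formal to a polynomial Killing field through an elliptic equation is the argument of \cite{PS,FPPS,BFPP}. The normal form for $\db+\lambda^{-1}V$ is an elementary case of Kuranishi's method \cite{Kuranishi}, and the idea of studying the loop through its $\db$-operators near the singular value of $\lambda$ is in \cite{Hitchin}. Our contribution is to use this normal form to produce the Killing field, which we have not seen done elsewhere.

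In section~\ref{sec:frame} we recall the definitions and write down the frame. Section~\ref{sec:finite} proves the finite type result, and section~\ref{sec:willmore} applies it to Willmore tori.

\section{Superconformal maps of a torus to de Sitter spaces $S^{2n}_1$}\label{sec:frame}

Let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the inner product of $\R^{2n,1}$. The standard basis is $e_1,\ldots,e_{2n+1}$, with $e_{2n+1}$ timelike. Write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. A map $f:\Tor\to S^{2n}_1$ is harmonic when
\begin{equation}\label{eq:harmonic}
\db\partial f=-\langle\partial f,\db f\rangle f,
\end{equation}
and is \emph{superconformal} if moreover
\begin{equation}\label{eq:isotropy}
\langle\partial^af,\partial^bf\rangle=0\quad\text{for }1\leq a+b\leq 2n-1,\qquad q:=\langle\partial^nf,\partial^nf\rangle\not\equiv0 .
\end{equation}
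Its \emph{harmonic sequence} is given by
\[
f_0=f,\qquad f_{j+1}=\partial f_j-\frac{\langle\partial f_j,\bar f_j\rangle}{h_j}f_j,\qquad h_j=\langle f_j,\bar f_j\rangle ,
\]
extended by continuity across zeros of $f_j$. As in \cite{CT12}, the sequence $f_1,\ldots,f_n$ is \emph{globally defined} if for each $j<n$ the function $h_j$ vanishes only where $f_j$ does. Throughout this section and the next, $f$ is a superconformal harmonic map with this property.

\begin{lemma}\label{lem:sequence}
The function $q$ is a non-zero constant, $f_0,\ldots,f_n$ are smooth, and $h_0,\ldots,h_{n-1}$ are positive. Furthermore
\begin{gather}
\langle f_j,f_i\rangle=\langle f_j,\bar f_i\rangle=0\quad(0\leq i<j\leq n),\label{eq:orth}\\
\langle f_j,f_j\rangle=0\quad(0<j<n),\qquad\langle f_n,f_n\rangle=q,\label{eq:null}\\
\partial f_j=f_{j+1}+(\partial\log h_j)f_j,\qquad\db f_{j+1}\in\C f_j\quad(0\leq j<n).\label{eq:structure}
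\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:harmonic}, for $j\geq1$ the vector $\db\partial^jf$ lies in the span of $f,\ldots,\partial^{j-1}f$. Hence $\db q=0$ by \eqref{eq:isotropy}, and $q$ is a non-zero constant. Differentiating the relations \eqref{eq:isotropy} with $a+b=2n-1$ gives $\langle\partial^jf,\partial^{2n-j}f\rangle=\pm q$.

Let $1\leq j\leq n$ and suppose that $f_i$ is smooth and $h_i>0$ for $i<j$. Then $f_j$ is smooth. Since $f_1=\partial f$, the difference $f_j-\partial^jf$ is a combination of $\partial f,\ldots,\partial^{j-1}f$ with smooth coefficients. This gives $\langle f_j,f_i\rangle=0$ for $i<j$, the stated value of $\langle f_j,f_j\rangle$, and
\[
\db f_j\in\operatorname{span}\{f_0,\ldots,f_{j-1}\},\qquad\langle f_j,\partial^{2n-j}f\rangle=\pm q .
\]
Thus $f_j$ has no zeros, and if $j<n$ neither has $h_j$. In that case the real and imaginary parts of the null vector $f_j$ are orthogonal, and each has square norm $h_j/2$. They cannot both be timelike, so $h_j>0$ and the induction continues.

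We have $\langle f_j,\bar f_i\rangle=0$ for $i=0$ because $f$ is real, and for $i=j-1$ by definition. For $0<i<j-1$, induction on $j$ gives
\[
\langle f_j,\bar f_i\rangle=\langle\partial f_{j-1},\bar f_i\rangle=-\langle f_{j-1},\overline{\db f_i}\rangle=0 .
\]
It follows that $\partial h_j=\langle\partial f_j,\bar f_j\rangle$, which is the first part of \eqref{eq:structure}. The second holds because $\langle\db f_{j+1},\bar f_i\rangle=-\langle f_{j+1},\overline{\partial f_i}\rangle=0$ for $i<j$.
\end{proof}

We next describe the flag manifold. Put $\ep_0=e_1$ and
\[
\ep_{\pm j}=\tfrac1{\sqrt2}(e_{2j}\mp ie_{2j+1})\quad(0<j<n),\qquad\ep_{\pm n}=\tfrac1{\sqrt2}(e_{2n}\pm e_{2n+1}).
\]
Then $\langle\ep_i,\ep_j\rangle=\delta_{i,-j}$, the vectors $\ep_{\pm n}$ are real, and $\bar\ep_j=\ep_{-j}$ for $|j|<n$. The complexification $T^\C$ of $T=\diag(1,SO(2),\ldots,SO(2),SO(1,1))$ consists of the maps $\ep_{\pm j}\mapsto t_j^{\pm1}\ep_{\pm j}$ with $t_0=1$. Grade $\C^{2n+1}$ by $\Z_{2n}$, setting
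\[
E_j=\C\ep_j\quad(|j|<n),\qquad E_n=E_{-n}=\C\ep_n\oplus\C\ep_{-n}.
\]
Let $\g_j$ be the space of skew endomorphisms which send every $E_i$ into $E_{i+j}$. Then $\overline{\g_j}=\g_{-j}$, and $\g_0$ is the abelian Lie algebra of $T^\C$. The $\g_j$ are the eigenspaces of the Coxeter automorphism used in \cite{CT12}, which is conjugation by the real matrix acting on $E_j$ as $e^{\pi ij/n}$.

A map $\psi=FT:\Tor\to SO(2n,1)/T$ is a \emph{lift} of $f$ if $Fe_1=f$. It is \emph{primitive} if $F^{-1}\partial F=M_0+M_1$ with $M_j\in\g_j$ and the form
\[
\varphi_\lambda=(\lambda M_1+M_0)\,\dd z+(\lambda^{-1}\overline{M}_1+\overline{M}_0)\,\dd\bar z
\]
satisfies the Maurer--Cartan equation for all $\lambda\in S^1$. (The last condition is automatic for $n>1$, and for $n=1$ says that $\psi$ is harmonic.) Following \cite[\S2]{CT11}, a primitive map is of \emph{finite type} if for some frame $F$ and some $d\equiv1\bmod 2n$ there is a smooth $\xi=\sum_{|j|\leq d}\xi_j\lambda^j$, with $\xi_j\in\g_j$ and $\xi_{-j}=\bar\xi_j$, such that
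\begin{equation}\label{eq:finite}
\dd\xi=[\xi,\varphi_\lambda],\qquad\xi_d=M_1,\qquad\xi_{d-1}=2M_0 .
\end{equation}
Thus $\partial\xi=[\xi,\lambda\xi_d+\frac12\xi_{d-1}]$, whose real and imaginary parts are the pair of ordinary differential equations mentioned in the introduction.

\begin{theorem}\label{thm:frame}
There are smooth maps $F:\Tor\to SO(2n,1)$ and $t:\Tor\to T^\C$ such that $\psi=FT$ is a primitive lift of $f$ and
\begin{equation}\label{eq:gauge}
t^{-1}\varphi_\lambda t+t^{-1}\dd t=(\lambda W+U)\,\dd z+\lambda^{-1}V\,\dd\bar z,
\end{equation}
where $W=t^{-1}M_1t\in\g_1$ is constant, $U=2M_0$, and $V$ takes values in $\g_{-1}$.
\end{theorem}

\begin{proof}
For $0\leq j<n$ put $t_j=\sqrt{h_j}$, $F\ep_j=f_j/t_j$ and $F\ep_{-j}=\bar f_j/t_j$. By Lemma~\ref{lem:sequence}, the orthogonal complement of these vectors is the complexification of a Lorentzian plane, and it contains $f_n$. Complete $F$ by a real null basis $\ell_\pm=F\ep_{\pm n}$ of this plane with $\langle\ell_+,\ell_-\rangle=1$. Requiring that $\ell_+$ be future-pointing and $\det F=1$ determines the basis up to $(r\ell_+,r^{-1}\ell_-)$ with $r>0$. Write $f_n=a\ell_++b\ell_-$. Since $2ab=q\neq0$, exactly one $r$ gives $|a|=|b|$. With this choice $F$ is uniquely determined, and is smooth on the whole torus.

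Fix $c\in\C$ with $2c^2=q$ and put $t_n=a/c$, so that $|t_n|=1$. Then $t_0,\ldots,t_n$ define a map $t$ into $T^\C$ with $\bar t=t^{-1}$. Setting $\nu=c(\ep_n+\ep_{-n})$, the complex frame $\hat F=Ft$ satisfies
\[
\hat F\ep_j=f_j,\qquad\hat F\ep_{-j}=\bar f_j/h_j\quad(0\leq j<n),\qquad\hat F\nu=f_n .
\]

We claim that the skew endomorphism $V=\hat F^{-1}\db\hat F$ lies in $\g_{-1}$. By \eqref{eq:structure} we have $\db f_{j+1}\in\C f_j$ and $\db(\bar f_j/h_j)=\bar f_{j+1}/h_j$. Hence $V\ep_j\in E_{j-1}$ for $|j|<n$, and $V\nu\in E_{n-1}$. Skew-symmetry then gives $VE_n\subset E_{n-1}\oplus E_n$. The block of $V$ from $E_n$ to itself has the form $\ep_{\pm n}\mapsto\pm s\ep_{\pm n}$ and annihilates $\nu$. So it is zero, proving the claim.

Now $F^{-1}\db F=tVt^{-1}-t^{-1}\db t$. Taking complex conjugates and using $\bar t=t^{-1}$, we find $F^{-1}\partial F=M_0+M_1$ with $M_0=t^{-1}\partial t$ and $M_1=t^{-1}\overline Vt\in\g_1$. This gives \eqref{eq:gauge}, which at $\lambda=1$ is $\hat F^{-1}\dd\hat F$. Comparing with the first part of \eqref{eq:structure},
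\[
W\ep_j=\ep_{j+1}\quad(0\leq j<n-1),\qquad W\ep_{n-1}=\nu .
\]
By skew-symmetry these values determine $W\in\g_1$, so $W$ is constant. The curvature of \eqref{eq:gauge} is therefore
\[
\lambda^{-1}\bigl(\partial V+[U,V]\bigr)+\bigl([W,V]-\db U\bigr).
\]
It vanishes at $\lambda=1$, and its two terms lie in $\g_{-1}$ and $\g_0$. Hence it vanishes for all $\lambda$, and so does the curvature of $\varphi_\lambda$.
\end{proof}

\section{Killing fields and the finite type result}\label{sec:finite}

Consider formal series $X=\sum_{j\leq j_0}X_j\lambda^j$ whose coefficients are smooth functions on $\Tor$ with values in the complex $(2n+1)\times(2n+1)$ matrices. As \eqref{eq:gauge} is flat, the operators
\[
P=\partial+\lambda W+U,\qquad Q=\db+\lambda^{-1}V
\]
on such series commute. Call $X$ a \emph{Killing field} if multiplication by $X$ commutes with $P$ and $Q$, that is if for all $j$
\begin{equation}\label{eq:killing}
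\partial X_j+[U,X_j]+[W,X_{j-1}]=0,\qquad\db X_j+[V,X_{j+1}]=0 .
\end{equation}
Recall from Fourier series that a smooth function on $\Tor$ has the form $\db u$, with $u$ smooth on $\Tor$, precisely when its mean value is zero.

\begin{theorem}\label{thm:formal}
There is a Killing field $Y=\lambda W+U+\sum_{j<0}Y_j\lambda^j$ with $Y_j\in\g_j$.
\end{theorem}

\begin{proof}
We first find $g=I+\sum_{j\geq1}g_j\lambda^{-j}$ and $B=\sum_{j\geq1}B_j\lambda^{-j}$, with each $B_j$ constant, such that $g^{-1}Qg=\db+B$. This equation says $\db g+\lambda^{-1}Vg=gB$, or with $g_0=I$,
\[
\db g_j=B_j+\sum_{i=1}^{j-1}g_{j-i}B_i-Vg_{j-1}\qquad(j\geq1).
\]
For each $j$ in turn, choose the constant $B_j$ so that the right-hand side has mean zero, and solve for $g_j$.

Write $g^{-1}Pg=\partial+A$, where $A=\sum_{j\leq1}A_j\lambda^j$. This operator commutes with $\db+B$, so $\db A=[A,B]$, that is
\[
\db A_j=\sum_{i\geq1}[A_{j+i},B_i].
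\]
Suppose that $A_l$ is constant for all $l>j$, as is trivially true for $j=1$. Then the right-hand side is a constant of mean zero. So $A_j$ is holomorphic and hence constant. By descending induction $A$ is constant, and then $[A,B]=0$.

Thus $A$ commutes with both $\partial+A$ and $\db+B$. Conjugating back,
\[
Y=gAg^{-1}=\lambda W+U+(\partial g)g^{-1}
\]
is a Killing field, and its last term involves only negative powers of $\lambda$.

Finally, for a matrix $X$ let $\pi_jX\in\g_j$ be the component of degree $j$ of its skew part. If $C\in\g_i$ then $\pi_{i+j}[C,X]=[C,\pi_jX]$. So we may replace each $Y_j$ by $\pi_jY_j$ without affecting \eqref{eq:killing} or the two leading terms.
\end{proof}

\begin{theorem}\label{thm:polynomial}
For some positive $d\equiv1\bmod2n$ there is a Killing field $\eta=\sum_{j=0}^d\eta_j\lambda^j$ with $\eta_j\in\g_j$, $\eta_d=W$, $\eta_{d-1}=U$ and $\eta_0=0$.
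\end{theorem}

\begin{proof}
If $2n$ divides $j$, then $Y_j\in\g_0$ commutes with $U$, and \eqref{eq:killing} gives
\[
\db\partial Y_j=-[W,\db Y_{j-1}]=[W,[V,Y_j]].
\]
The solutions of $\db\partial u=[W,[V,u]]$ on $\Tor$ form a finite dimensional space. Indeed they all satisfy $\|\db\partial u\|_{L^2}\leq K\|u\|_{L^2}$ for a fixed $K$. By Parseval's identity, a solution is then determined by its finitely many Fourier modes on which $\db\partial$ has eigenvalue of modulus at most $K$.

Hence there is a relation $\sum_{l=0}^mp_lY_{-2nl}=0$ with constant coefficients and $p_m=1$. Put $d=2nm+1$ and
\[
Z=\Bigl(\sum_{l=0}^mp_l\lambda^{2nl}\Bigr)Y=\lambda^dW+\lambda^{d-1}U+\cdots .
\]
This is a Killing field with $Z_j\in\g_j$ and $Z_0=0$. Each equation in \eqref{eq:killing} involves only two consecutive coefficients, so $\eta=\sum_{j\geq0}Z_j\lambda^j$ is also a Killing field.
\end{proof}

The theorem of Carberry and Turner now follows.

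\begin{corollary}\label{cor:main}
Every superconformal harmonic map $f:\Tor\to S^{2n}_1$ with globally defined harmonic sequence $f_1,\ldots,f_n$ has a primitive lift $\psi:\Tor\to SO(2n,1)/T$ of finite type.
\end{corollary}

\begin{proof}
Take $F$ and $t$ from Theorem~\ref{thm:frame} and $\eta$ from Theorem~\ref{thm:polynomial}. By \eqref{eq:gauge}, $\zeta=t\eta t^{-1}$ satisfies $\dd\zeta=[\zeta,\varphi_\lambda]$. For $\lambda\in S^1$ the form $\varphi_\lambda$ is real, so $\bar\zeta$ satisfies the same equation, and $\bar\zeta$ contains only negative powers of $\lambda$. Hence $\xi=\zeta+\bar\zeta$ is a real solution with $\xi_j\in\g_j$ and
\[
\xi_d=tWt^{-1}=M_1,\qquad\xi_{d-1}=U=2M_0 .
\]
This is \eqref{eq:finite}.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:formal} uses no algebraic property of $W$. In exchange it uses double periodicity from the outset, whereas the usual recursion is local. For the finite type theorem this costs nothing, since periodicity is needed in Theorem~\ref{thm:polynomial} in any case.
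\end{rem}

\section{Application to Willmore tori in $S^3$}\label{sec:willmore}

Let $\upsilon:\Tor\to S^3$ be a conformal immersion with unit normal $\mathbf n$ and mean curvature $H$. Its conformal Gauss map is $f=H(\upsilon,1)+(\mathbf n,0):\Tor\to S^4_1$. Bryant \cite{Bryant} showed that if $\upsilon$ is Willmore and has no umbilic points, then $f$ is a conformal harmonic spacelike immersion. The following is the application given in \cite{CT12}. There $f$ is assumed to be non-isotropic, and we check that this is automatic. Finite type results which allow umbilic points are proved by other methods in \cite{Schmidt,Bohle}.

\begin{corollary}
The conformal Gauss map of a Willmore torus in $S^3$ without umbilic points has a primitive lift of finite type.
\end{corollary}

\begin{proof}
Differentiating $\langle f,f\rangle=1$ and $\langle\partial f,\partial f\rangle=0$ gives the vanishing conditions in \eqref{eq:isotropy} for $n=2$. Since $h_1>0$, the harmonic sequence is globally defined. By Corollary~\ref{cor:main} it remains to show that $q\not\equiv0$.

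At a point where $h_1$ is least, \eqref{eq:harmonic} gives
\[
0=\partial h_1=\langle\partial^2f,\db f\rangle,\qquad0\leq\db\partial h_1=\langle\partial^2f,\db^2f\rangle-h_1^2 .
\]
By the first relation, $\partial^2f=a\ell_++b\ell_-$ at this point. Here $\ell_\pm$ is a real null basis of the Lorentzian plane orthogonal to $f$ and $\dd f$, with $\langle\ell_+,\ell_-\rangle=1$. By the second, $2\operatorname{Re}(a\bar b)\geq h_1^2>0$. Hence $q=2ab\neq0$ there.
\end{proof}

The null vector $(\upsilon,1)$ is orthogonal to $f$ and $\dd f$, so it is proportional to one of $F\ep_{\pm2}$. The torus $\upsilon$ is thus recovered from the frame $F$, and hence from a solution of \eqref{eq:finite}.

\end{document}
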